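\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lie}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hom}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Concircular vector fields for arbitrary spacetimes:\\ local classification and sharp dimension bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper classifies the metrics that admit a proper, that is non-homothetic, concircular vector field (CVF). No symmetry or field equation is assumed, and the dimension $n\geq3$ and the signature are arbitrary. Near generic points, such a metric has constant curvature or belongs to one of four explicit families. If the curvature is not constant, the number $p$ of independent proper CVFs is at most $n-2$. For every $n$ and every $p\geq1$, the smallest and the largest dimension of the concircular algebra of a Lorentzian manifold are determined. For four dimensional spacetimes of non-constant curvature with a proper CVF, exactly thirteen possibilities occur: dimensions one to eight with $p=1$, and three to seven with $p=2$. As an application, it is shown that the concircular algebra of a Kantowski-Sachs or Bianchi type-III spacetime has dimension four, five, six, seven or fifteen, and all the corresponding metrics are listed. This corrects an earlier list.
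\end{abstract}

\section{Introduction}

Much of what is known about exact solutions in general relativity rests on symmetry, and Lie algebras of symmetry vector fields are among the main invariants by which spacetimes are told apart \cite{hall}. For each kind of symmetry one would like to know which metrics admit it and how large its algebra can be. We study these two questions for the symmetries that preserve geodesic circles. In a spacetime, the timelike geodesic circles are the world lines of uniformly accelerated observers.

Throughout, $(M,g)$ is a smooth connected pseudo-Riemannian manifold of dimension $n\geq3$. A conformal Killing vector field (CKVF) with factor $\alpha$ is a solution of
\begin{equation}\label{ckv}
\Lie_Xg=2\alpha g .
\end{equation}
It is homothetic if $\alpha$ is constant, the Killing case $\alpha=0$ included, and proper otherwise. Conformal maps that preserve geodesic circles were introduced by Yano \cite{yano} under the name of concircular transformations. Ishihara characterized their generators as follows.

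\begin{theorem}[\cite{ishihara}]
A vector field $X$ on a Riemannian manifold is an infinitesimal concircular transformation if and only if it satisfies \eqref{ckv} and, for some function $\beta$,
\begin{equation}\label{cvf}
\nabla^2\alpha=\beta g .
\end{equation}
\end{theorem}

As in \cite{kma}, we take \eqref{ckv} and \eqref{cvf} as the definition of a concircular vector field (CVF) in any signature. The same name is used elsewhere for closed CKVFs, which is a different notion. We write $\C$ for the algebra of CVFs, $\Hom$ for the homothetic algebra, and
\[
p=\dim\C-\dim\Hom
\]
for the number of independent proper CVFs.

In the Riemannian case, concircular transformations were studied by Ishihara \cite{ishihara} and Tashiro \cite{tashiro}, and by Osgood and Stowe \cite{os}, who call them M\"obius transformations and relate them to warped products. On an Einstein space every CKVF is concircular, and this case is treated in \cite{brinkmann,kerckhove,kr2}. Spacetimes with special CKVFs ($\beta=0$) are treated in \cite{ct,keane}. The closest earlier work is that of K\"uhnel and Rademacher \cite{kr1}, who call CVFs conformal Ricci collineations. They gave a partial classification of the spacetimes with a proper one, including examples that are not Einstein. More recently, Khan, Mahmood and Ali \cite{kma} integrated the equations for Kantowski-Sachs and Bianchi type-III spacetimes and stated that $\dim\C$ is $4$, $6$ or $15$.

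Here all assumptions on the form of the metric are removed. Theorem \ref{thm-class} gives the complete local list, near generic points, of metrics with a proper CVF in every dimension and signature. Theorem \ref{thm-dim} gives sharp lower and upper bounds for $\dim\C$ in terms of $n$ and $p$ on any connected Lorentzian manifold of non-constant curvature. Theorem \ref{thm-four} lists the values that occur for $n=4$. Theorem \ref{thm-ks} settles the case considered in \cite{kma}, where the dimensions $5$ and $7$ turn out to have been missed.

Several of the tools are known. Lemma \ref{lem-V} is classical (see \cite{mikes,os}), and its proof is included for completeness. The form $Q$ below is a version of the tractor metric \cite{beg}. The coordinates of Section 3 go back to Brinkmann \cite{brinkmann} and Walker \cite{walker}, and the vector field \eqref{X4} is modelled on the lift of a projective field to a Patterson-Walker metric \cite{pw}. Bounding an algebra through the stabilizer of the curvature and its prolongation is the method of Kruglikov and The \cite{kt}. Many individual metrics in our list have appeared in the works cited above. The contribution of this paper is the completeness of the list and the dimension theorems.

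\section{Conformal and Concircular Equations}

Let a circle denote the trace-free part of a symmetric tensor, and put $E=\mathrm{Ric}^\circ$. If $g=w^{-2}g_0$, then
\begin{equation}\label{E}
E=E_0+(n-2)\,w^{-1}(\nabla_0^2w)^\circ .
\end{equation}
For a CKVF this gives $\Lie_XE=-(n-2)(\nabla^2\alpha)^\circ$. Hence \emph{the CVFs are exactly the CKVFs that preserve $E$}. They also preserve Yano's tensor of type $(1,3)$,
\[
Z=R-\frac{\mathrm{scal}}{n(n-1)}\,R_1,\qquad R_1(U,U')U''=\ip{U'}{U''}U-\ip{U}{U''}U',
\]
because $Z$ is determined by the Weyl tensor, $E$ and the conformal class. The curvature is constant if and only if $Z\equiv0$. We use two standard facts about a CKVF. It is determined by the values of $X$, $\nabla X$ and $d\alpha$ at one point, and
\begin{equation}\label{Lnabla}
(\Lie_X\nabla)(U,U')=d\alpha(U)U'+d\alpha(U')U-\ip{U}{U'}\nabla\alpha .
\end{equation}

The factor of a CVF lies in the space
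\[
V=\{f:\ \nabla^2f=\beta_f\,g\ \text{for some function }\beta_f\},
\]
which contains the constants. Put $k=\dim V-1$ and $D_x=\{\nabla f(x):f\in V\}$. The map sending $X$ to $\alpha$ modulo constants has kernel $\Hom$, so $p\leq k$. For $f\in V$ the Ricci identity reads
\begin{equation}\label{ricci}
R(U,U')\nabla f=d\beta_f(U)U'-d\beta_f(U')U .
\end{equation}
Pairing this with $\nabla f'$, where $f'\in V$, gives
\begin{equation}\label{wedge}
d\beta_f\wedge df'+d\beta_{f'}\wedge df=0,\qquad\text{and in particular}\qquad d\beta_f\wedge df=0 .
\end{equation}

\begin{lemma}\label{lem-V}
\begin{enumerate}
\item[(a)] A non-constant $f\in V$ has isolated critical points.
\item[(b)] If $f_1,\dots,f_m\in V$ are independent modulo constants and $m\leq n$, their gradients are pointwise independent on a dense open set.
\item[(c)] If $k\geq2$, there is a constant $b$ such that $\beta_f+bf$ is constant for every $f\in V$. Moreover $(R-bR_1)(\cdot,\cdot)\nabla f=0$.
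\item[(d)] If the curvature is not constant, then $k\leq n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The trace of \eqref{ricci} is $\mathrm{Ric}(\nabla f,\cdot)=-(n-1)d\beta_f$. So $(\nabla f,\beta_f)$ satisfies a linear homogeneous system along every curve, and it vanishes nowhere unless $f$ is constant. Every critical point of a non-constant $f$ is therefore non-degenerate.

(b) Use induction on $m$. Suppose that $\nabla f_m=\sum_{i<m}\lambda_i\nabla f_i$ on a connected open set on which $\nabla f_1,\dots,\nabla f_{m-1}$ are independent. Differentiation gives
\[
\Big(\beta_{f_m}-\sum\lambda_i\beta_{f_i}\Big)\mathrm{Id}=\sum d\lambda_i\otimes\nabla f_i .
\]
The right side has rank less than $n$, so both sides vanish and the $\lambda_i$ are constant. This contradicts (a) for $f_m-\sum\lambda_if_i$.

(c) By \eqref{wedge}, $d\beta_f=-b_f\,df$ on the set $\{df\neq0\}$, which is connected by (a). Consequently $db_f\wedge df=0$. Let $f,f'$ be independent modulo constants. On the dense set where $df\wedge df'\neq0$, \eqref{wedge} gives $b_f=b_{f'}$, and hence $db_f=0$. So all the $b_f$ equal one constant. The last assertion is \eqref{ricci}.

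(d) If $k\geq n-1$, then by (b) and (c) the algebraic curvature tensor $R-bR_1$ has nullity at least $n-1$ on a dense set. It therefore vanishes.
\end{proof}

We shall often use the condition
\begin{equation}\tag{$*$}
k\geq1,\ \text{ and there is a constant $b$ with $\beta_f+bf$ constant for all $f\in V$.}
\end{equation}
It holds when $k\geq2$. It also holds, with $b=0$, when $k=1$ and $\nabla f$ is everywhere null, since $d|\nabla f|^2=2\beta_f\,df$. Under $(*)$ the function
\begin{equation}\label{Q}
Q(f,f')=\ip{\nabla f}{\nabla f'}-f\beta_{f'}-f'\beta_f-bff'
\end{equation}
has zero differential, so it defines a symmetric bilinear form on $V$. Let $N$ be its radical. Note that $Q(1,f)=-\beta_f-bf$ and $Q(1,1)=-b$.

\begin{lemma}\label{lem-rho}
Let $X\in\C$ have factor $\alpha$. Then $\rho_Xf=Xf-\alpha f$ maps $V$ to $V$, and $X$ preserves $D$. Under $(*)$, the map $\rho_X$ is skew for $Q$, and for all $f,f'\in V$ the field $f\nabla f'-f'\nabla f$ is a CVF with factor $Q(1,f)f'-Q(1,f')f$.
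\end{lemma}

\begin{proof}
Apply $\Lie_X$ to $\nabla^2f=\beta_fg$, use \eqref{Lnabla}, and subtract $\nabla^2(\alpha f)$. The result is
\[
\nabla^2(\rho_Xf)=\big(X\beta_f+\alpha\beta_f-f\beta_\alpha-\ip{\nabla\alpha}{\nabla f}\big)g .
\]
So $\rho_Xf\in V$, and $[X,\nabla f]=\nabla\rho_Xf+f\nabla\alpha-\alpha\nabla f$ lies in $D$.

Now assume $(*)$. We have $X\beta_f=-bXf$ and $\ip{\nabla f}{\nabla Xf}=\beta_fXf+\alpha|\nabla f|^2$. Substitution in \eqref{Q} yields
\[
Q(f,\rho_Xf)=(\beta_\alpha+b\alpha)f^2 .
\]
Both $Q(f,\rho_Xf)$ and $\beta_\alpha+b\alpha$ are constant, and $f$ may be taken non-constant. Hence $\beta_\alpha+b\alpha=0$, and $Q(f,\rho_Xf)=0$ for all $f$. Finally, $f\nabla f'-f'\nabla f$ is conformal with factor $f\beta_{f'}-f'\beta_f$, which is the stated element of $V$.
\end{proof}

\begin{lemma}\label{lem-count}
Assume that $(*)$ holds and that the curvature is not constant.
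\begin{enumerate}
\item[(a)] If $b\neq0$, then $p=k$. If $b=0$ and $1\notin N$, then $p=k-1$. If $1\in N$, then the factor of every CVF lies in $N$, and $p\leq\dim N-1$.
\item[(b)] On a dense open set, $\dim D=k$ and $s:=\dim(D\cap D^\perp)$ equals $\max(\dim N-1,0)$.
\item[(c)] Let $e\in V$ have no zeros and put $\hat g=e^{-2}g$. Then $\C(\hat g)=\C(g)$, $V(\hat g)=V/e$, and
\begin{equation}\label{rescale}
\hat\nabla^2(f/e)=\big(Q(e,e)\,f/e-Q(e,f)\big)\hat g .
\end{equation}
If $e\in N$, all functions in $V(\hat g)$ have parallel gradients, and the $\hat g$-gradient of $1/e$ has square $-b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\alpha=-\rho_X1$ and $\rho_X$ is skew, $\alpha$ lies in $1^\perp$, and it lies in $N$ if $1\in N$. If $1\notin N$, choose $f$ with $Q(1,f)=1$. Every $f'\in1^\perp$ is then the factor of $f\nabla f'-f'\nabla f$. The space $1^\perp$ has dimension $k$, and it contains $1$ exactly when $b=0$.

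(b) Where $\dim D_x=k$, the map $f\mapsto\nabla f(x)$ is an isometry from $V_x=\{f\in V:f(x)=0\}$, with the form $Q$, onto $D_x$. If $0\neq e\in N$, then $V=V_x\oplus\R e$ on the dense set where $e\neq0$, and so $s=\dim N-1$.

If $N=0$, define $\Phi:M\to V$ by $Q(\Phi(x),f)=f(x)$, so that $V_x=\Phi(x)^\perp$. For a basis $1,f_1,\dots,f_k$ of $V$, the function $Q(\Phi,\Phi)$ is a non-zero polynomial in $f_1,\dots,f_k$. By Lemma \ref{lem-V}(b) it is non-zero on a dense open set, and there $s=0$.

(c) By \eqref{E} the two metrics have the same $E$, and hence the same CVFs. The change of the Levi-Civita connection gives, without any use of $(*)$,
\[
\hat\nabla^2(f/e)=\big(e\beta_f-f\beta_e-\ip{\nabla e}{\nabla f}+f|\nabla e|^2/e\big)\hat g .
\]
Thus $V/e\subset V(\hat g)$, and the same formula for $1/e\in V(\hat g)$ gives the reverse inclusion. By \eqref{Q} the formula is \eqref{rescale}. If $e\in N$, the relations $Q(e,1)=Q(e,e)=0$ give $|\nabla e|^2=-be^2$, which is the last claim.
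\end{proof}

\section{Metrics with Proper Concircular Vector Fields}

The dimensions of the spaces of germs of $V$, $\C$ and $\Hom$ are bounded and lower semicontinuous. They are therefore locally constant on a dense open set. We work on a small connected neighbourhood in this set, so that the three spaces do not change when it is shrunk, and we discard closed nowhere dense subsets when needed. Assume that $p\geq1$ and that the curvature is not constant. Then $1\leq k\leq n-2$, and we may take $s=\dim(D\cap D^\perp)$ to be constant. Condition $(*)$ holds unless $k=1$ and $s=0$. There are four cases.

\medskip
\noindent\textbf{Case (1): $k=1$, $s=0$.}
Let $f\in V$ be non-constant. Its gradient is non-null, so by Brinkmann's theorem \cite{brinkmann} we have $f=f(t)$ and $g=\varepsilon\,dt^2+f'(t)^2h$, where $\varepsilon=\pm1$ and $h$ does not depend on $t$. After a change of the variable $t$,
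\begin{equation}\label{g1}
g=w(\tau)^{-2}(\varepsilon\,d\tau^2+h).
\end{equation}
For $X\in\C$, the function $Xf=\rho_Xf+\alpha f$ depends on $\tau$ only. Hence $X=\xi(\tau)\partial_\tau+Y$, with $Y$ tangent to the level sets of $\tau$. The mixed components of \eqref{ckv} say that $Y$ does not depend on $\tau$, and the others say that $\Lie_Yh=2\xi'h$. It follows that
\begin{equation}\label{X1}
X=(c\tau+c_0)\partial_\tau+Y,\qquad \Lie_Yh=2ch,\qquad \alpha=c-(c\tau+c_0)\,w'/w,
\end{equation}
with constants $c,c_0$. Any such field is homothetic for $\varepsilon\,d\tau^2+h$. By \eqref{E}, it is a CVF of $g$ if and only if
\begin{equation}\label{ode1}
(c\tau+c_0)(w''/w)'+2c\,w''/w=0 .
\end{equation}
For a proper field we can arrange $c\tau+c_0=1$ or $c\tau+c_0=\tau$ by scaling $X$ and shifting $\tau$. So there is a proper CVF of the form \eqref{X1} exactly in the following two situations, where $\mu$ is a constant:
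\begin{enumerate}
\item[(1a)] $w''=\mu w$, the ratio $w'/w$ is not constant, and $h$ is arbitrary;
\item[(1b)] $\tau^2w''=\mu w$, the ratio $\tau w'/w$ is not constant, and $\Lie_Yh=2h$ for some $Y$.
\end{enumerate}

\medskip
\noindent\textbf{Case (2): $k\geq2$, $s=0$.}
We show that
\begin{equation}\label{g2}
g=w^{-2}(\gamma+h),\qquad \nabla^2_\gamma w=-Kw\,\gamma ,
\end{equation}
where $\gamma+h$ is a product, $\gamma$ has dimension $k$ and constant curvature $K\in\{0,\pm1\}$, and $w$ is a non-constant function on the first factor. By Lemma \ref{lem-count}(b), $\dim N\leq1$.

Suppose first that $N=\R e$. Put $w=1/e$ and $g_0=w^2g$. By Lemma \ref{lem-count}(c), the non-degenerate distribution $D$ is spanned by $g_0$-parallel fields. So $g_0=\gamma+h$ with $\gamma$ flat, and $w\in V(g_0)$ is an affine function on the flat factor. It is not constant, since $1\in N$ would give $p=0$. Each $\rho_X$ preserves $N$, so $Xe=(\alpha+\lambda)e$ with $\lambda$ constant. Hence every CVF is homothetic for $g_0$.

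Suppose next that $N=0$. With $\Phi$ as in the proof of Lemma \ref{lem-count}, put
\[
w=|Q(\Phi,\Phi)|^{-1/2},\qquad K=\operatorname{sign}Q(\Phi,\Phi),\qquad \pi=w\Phi,\qquad g_0=w^2g .
\]
The map $\pi$ takes values in the quadric $\{f\in V:Q(f,f)=K\}$, whose induced metric $\gamma$ has constant curvature $K$. For $f\in V$, the function $wf$ is the pullback of the linear function $Q(\cdot,f)$. In particular $w$ comes from a non-zero linear function, and so it satisfies the equation in \eqref{g2}. In an orthonormal basis of $V$ we have $Q(\Phi,\Phi)=\sum\pm f_i^2$. Since $Xf_i=\alpha f_i+\rho_Xf_i$ and $\rho_X$ is skew,
\[
Xw=-\alpha w,\qquad X(wf)=w\rho_Xf .
\]
Thus every CVF is a Killing field of $g_0$ and projects under $\pi$.

The tangent space of the quadric at $\pi(x)$ is $V_x$. For $f\in V_x$, the differential of $Q(\cdot,f)$ at $\pi(x)$ has $\gamma$-square $Q(f,f)$. Its pullback at $x$ is $w\,df$, whose $g_0$-square is also $Q(f,f)$. Hence $\pi$ is a pseudo-Riemannian submersion with horizontal distribution $D$. This distribution is integrable, because $[\nabla f,\nabla f']=\beta_{f'}\nabla f-\beta_f\nabla f'$. Complete coordinates $y$ on the quadric by $n-k$ first integrals $z$ of $D$. Then
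\[
g_0=\gamma+h_{AB}(y,z)\,dz^Adz^B .
\]
The fields $\nabla f$ are CVFs by Lemma \ref{lem-rho}. They span $D$, have the form $Y^i(y)\partial_{y^i}$, and preserve $g_0$. So $h$ does not depend on $y$, and \eqref{g2} is proved.

In both situations a CVF is homothetic for $\gamma+h$ and preserves $D$ and $D^\perp$. It is therefore a sum of fields on the two factors,
\begin{equation}\label{X2}
X=Y+Y',\qquad \Lie_Y\gamma=2c\gamma,\qquad \Lie_{Y'}h=2ch ,
\end{equation}
where $c$ is constant and necessarily $cK=0$. Conversely, any metric \eqref{g2} has $E=E_0-(n-2)K\gamma^\circ$, so all the fields \eqref{X2} are CVFs. A Killing field $Y$ of $\gamma$ has factor $-Yw/w$, and some such field is proper. For $K=0$ a suitable translation is proper. For $K\neq0$ the reason is that the orthogonal algebra has no invariant line in its standard representation of dimension $k+1\geq3$.

\medskip
\noindent\textbf{Case (3): $s\geq1$, $1\notin N$.}
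Choose $0\neq e\in N$, and put $w=1/e$ and $g_0=w^2g$. Let $1,u^1,\dots,u^s$ be a basis of $wN$. Let $x^1,\dots,x^{k-s}$ be a basis of a complement of $wN$ in $wV$ that contains $w$. All these functions have $g_0$-parallel gradients, and the $\nabla u^i$ span $D\cap D^\perp$. The $x^a$ therefore split off a flat factor $\eta=\eta_{ab}\,dx^adx^b$ with constant coefficients.

On the other factor, the $\nabla u^i$ are commuting, null, mutually orthogonal Killing fields. Take a submanifold $S$ of codimension $s$ transverse to them, with coordinates $(u,y)$. Extend these coordinates by the flows, so that $\nabla u^i=\partial/\partial v_i$ and $S=\{v=0\}$. We obtain
\begin{equation}\label{g3}
g=w^{-2}g_0=w^{-2}\big(\eta+2\,du^idv_i+G\big).
\end{equation}
Here $w$ is a non-zero linear function of $x$, and $G$ is a symmetric tensor in the variables $(u,y)$ whose $yy$-block is non-degenerate.

Conversely, for any metric \eqref{g3} we have $\C(g)=\C(g_0)$ by \eqref{E}, and every translation in $x$ that changes $w$ is a proper CVF.

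\medskip
\noindent\textbf{Case (4): $s\geq1$, $1\in N$.}
Now $g$ itself has parallel gradients. Let $1,u^1,\dots,u^s$ be a basis of $N$, and let $X$ be a proper CVF. Since $\rho_X$ preserves $N$,
\begin{equation}\label{xi4}
Xu^i=\xi^i(u):=\alpha(u)\,u^i+\ell^i(u),
\end{equation}
where $\alpha$ and the $\ell^i$ are affine functions of $u$ and $\alpha$ is not constant. The polynomial field $\xi=\xi^i\partial_{u^i}$ is non-zero on a dense open set, and there $X$ is not a combination of the $\nabla u^i$.

Carry out the coordinate construction of Case (3) on the whole manifold, without splitting off $\eta$. We may choose $S$ so that $X$ is tangent to it, and the coordinates $y$ so that $Xy=0$ on $S$. Then
\begin{equation}\label{g4}
g=2\,du^idv_i+G ,
\end{equation}
with $G$ as in Case (3). The relation $[X,\nabla u^i]=(\partial_j\xi^i-2\alpha\delta^i_j)\nabla u^j$ determines $X$ from its values on $S$:
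\begin{equation}\label{X4}
X=\xi^i\frac{\partial}{\partial u^i}+\big(2\alpha v_j-v_i\,\partial_j\xi^i\big)\frac{\partial}{\partial v_j}.
\end{equation}
By \eqref{xi4} we have $\partial_j\partial_l\xi^i\,du^jdu^l=2\,d\alpha\,du^i$. Therefore
\[
\Lie_X(du^idv_i)=2\alpha\,du^idv_i+2v_i\,du^id\alpha-v_i\,\partial_j\partial_l\xi^i\,du^jdu^l=2\alpha\,du^idv_i ,
\]
and \eqref{ckv} reduces to
\begin{equation}\label{G4}
\Lie_\xi G=2\alpha G .
\end{equation}
This is a linear ordinary differential equation along $\xi$, so $G$ can be prescribed freely along a transverse hypersurface. Conversely, in any metric \eqref{g4} the fields $\partial/\partial v_i$ are Killing gradients, and hence parallel. So $\nabla^2\alpha=0$, and \eqref{G4} makes \eqref{X4} a proper CVF.

\medskip
The four cases together prove the following theorem.

\begin{theorem}\label{thm-class}
Let $g$ have dimension $n\geq3$ and any signature. Every point of a dense open set has a neighbourhood on which $g$ has constant curvature, or has no proper CVF, or takes one of the following forms:
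\begin{enumerate}
\item[(1)] the metric \eqref{g1}, subject to \textup{(1a)} or \textup{(1b)};
\item[(2)] the metric \eqref{g2}, with $\gamma$ of constant curvature $K$, $2\leq\dim\gamma\leq n-2$, $w$ non-constant and $h$ arbitrary;
\item[(3)] the metric \eqref{g3}, with $w$ a non-zero linear function of $x$ and $G$ arbitrary;
\item[(4)] the metric \eqref{g4}, subject to \eqref{xi4} and \eqref{G4}.
\end{enumerate}
Conversely, every metric of these forms admits a proper CVF.

The form can be chosen so that the algebra $\C$ is as follows. In \textup{(1)} it is given by \eqref{X1} and \eqref{ode1}, and $p=1$. In \textup{(2)} it is given by \eqref{X2}. In \textup{(3)} it consists of the CKVFs of $g_0$ whose factor is affine in $u$, and in \textup{(4)} of the CKVFs of $g$ with this property. In \textup{(2)} and \textup{(3)}, $p=k$ if $b\neq0$ and $p=k-1$ if $b=0$. In \textup{(4)}, $p\leq s$.
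\end{theorem}

\begin{remark}
In Lorentzian signature $s\leq1$, and family \textup{(4)} can be written without any constraint. Normalize $\alpha=u$, and put $q=u^2+a_1u+a_0$ and $d\vartheta=du/q$. Then
\[
g=2\,du\,dv+q\,e^{-a_1\vartheta}\big(F\,d\vartheta^2+2\,\omega\,d\vartheta+h\big),\qquad X=q\,\partial_u-a_1v\,\partial_v ,
\]
where $F$, $\omega$ and $h$ are an arbitrary function, $1$-form and definite metric in the $n-2$ variables $y$.
\end{remark}

\section{Dimension of the Concircular Algebra}

In this section $M$ is any connected manifold of non-constant curvature, and $V$, $\C$ and $\Hom$ are the global spaces.

\begin{lemma}\label{lem-jet}
If $Z(x)\neq0$, a CVF with $X(x)=0$ and $\nabla X(x)=0$ vanishes identically.
\end{lemma}

\begin{proof}
It is enough to show that $\zeta=\nabla\alpha(x)$ is zero. The Lie derivative of any tensor along $X$ vanishes at $x$, and $\Lie_XZ=0$ everywhere. So $\Lie_X\nabla Z-\nabla\Lie_XZ=0$ at $x$. By \eqref{Lnabla}, this means that for each $v\in T_xM$ the endomorphism
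\[
\Lambda_vU=\ip{\zeta}{v}U+\ip{\zeta}{U}v-\ip{v}{U}\zeta
\]
annihilates $Z(x)$ when it acts as a derivation. If $\zeta$ is non-null, then $\Lambda_\zeta=|\zeta|^2\,\mathrm{Id}$, which forces $Z(x)=0$.

If $\zeta\neq0$ is null, choose a null $v$ with $\ip{\zeta}{v}=1$. Then $\Lambda_v$ has eigenvalue $0$ on $\zeta$, eigenvalue $2$ on $v$, and eigenvalue $1$ on $\{\zeta,v\}^\perp$. Hence $Z(U_1,U_2)U_3=0$ whenever the $U_i$ are eigenvectors whose eigenvalues add up to at least $3$. By \eqref{ricci} and \eqref{wedge}, $Z(\cdot,\cdot)\zeta=\lambda R_1(\cdot,\cdot)\zeta$ for some number $\lambda$. For $0\neq U\in\{\zeta,v\}^\perp$ we get $0=Z(U,v)\zeta=\lambda U$, so $\lambda=0$. By the curvature symmetries, $Z(x)$ vanishes whenever one argument is $\zeta$. In all other components the eigenvalues add up to at least $3$. So again $Z(x)=0$, a contradiction.
\end{proof}

\noindent\textbf{Upper bound.}
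Choose a point $x$ with $Z(x)\neq0$ and $\dim D_x=k$. If $(*)$ holds, choose it in the dense set of Lemma \ref{lem-count}(b). Let $s=\dim(D_x\cap D_x^\perp)$. By Lemmas \ref{lem-jet} and \ref{lem-rho}, the CVFs vanishing at $x$ embed in $\R\,\mathrm{Id}\oplus\mathfrak{so}(T_xM)$ as endomorphisms that preserve $D_x$ and annihilate $Z(x)$. The identity does not annihilate $Z(x)$, so the projection to $\mathfrak{so}(T_xM)$ is still injective.

A skew endomorphism preserves $D_x$ if and only if its $2$-form vanishes on $D_x\wedge D_x^\perp$. The kernel of the map $D_x\otimes D_x^\perp\to D_x\wedge D_x^\perp$ is the symmetric square of $D_x\cap D_x^\perp$. So this imposes $k(n-k)-s(s+1)/2$ conditions. Adding $n$ for the value $X(x)$, we obtain in any signature
\begin{equation}\label{bound}
\dim\C\leq d(k)+\frac{s(s+1)}2,\qquad d(k):=\frac{n(n+1)}2-k(n-k).
\end{equation}

Now let $g$ be Lorentzian, so that $s\leq1$, and let $p\geq1$. By Lemma \ref{lem-count} there are three possibilities.
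\begin{itemize}
\item $k=p$, which includes $k=1$. Then $\dim\C\leq d(p)+1$.
\item $k\geq2$ and $1\in N$. Then $\dim N\leq2$, so $p=1$ and $\dim\C\leq d(k)+1\leq d(1)+1$.
\item $k=p+1$, $b=0$ and $1\notin N$. Then $p\leq n-3$. If $s$ were $1$, the space $D_x$ would be semidefinite. Since $V=V_x+N$, so would $Q$, and the null vector $1$ would lie in $N$. Hence $s=0$ and $\dim\C\leq d(p+1)$.
\end{itemize}
Since $d(p+1)-d(p)=2p+1-n$, the last bound exceeds $d(p)+1$ exactly when $p>n/2$.

\medskip
\noindent\textbf{Lower bound.}
Let $k\geq2$, and let $f_0=1,f_1,\dots,f_k$ be a basis of $V$. Suppose that $\sum a^{ij}f_i\nabla f_j=0$ for a constant skew matrix $(a^{ij})$. By Lemma \ref{lem-V}(b), $\sum_ia^{ij}f_i=0$ for each $j\geq1$, and so the matrix is zero. Lemma \ref{lem-rho} now gives $\dim\C\geq k(k+1)/2\geq p(p+1)/2$. For $k\leq1$ the inequality $\dim\C\geq p(p+1)/2$ is trivial.

\medskip
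\noindent\textbf{Examples.}
Suppose that $g_0$ has $k\geq1$ functions with independent parallel gradients, and that its curvature tensor has nullity $k$ everywhere. Then these functions and $1$ span $V(g_0)$. Indeed, a further function would give nullity at least $k+1$ by Lemma \ref{lem-V}(b) and (c), where $b=0$.

Let $w\in V(g_0)$ have gradient outside $D\cap D^\perp$, and put $g=w^{-2}g_0$ on $\{w>0\}$. Then $\C(g)=\C(g_0)$, and $g$ has the same tensor $Z\neq0$ as $g_0$. By \eqref{rescale}, $g$ satisfies $(*)$ with $b=-|\nabla w|_0^2$ and $1\notin N$. Hence
\begin{equation}\label{pex}
p(g)=k\ \text{ if $\nabla w$ is non-null},\qquad p(g)=k-1\ \text{ if $\nabla w$ is null}.
\end{equation}

\smallskip
\noindent\textbf{(A)} Let $g_0=\eta+h$. Here $\eta$ is the $k$-dimensional Minkowski metric with coordinates $t,x^1,\dots,x^{k-1}$, and $h$ is a Riemannian metric of dimension $n-k\geq2$ with positive sectional curvature. By Lemma \ref{lem-count}(a) all CVFs of $g_0$ are homothetic, and by Lemma \ref{lem-rho} they split. So
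\[
\dim\C=k(k+1)/2+\dim\Hom(h).
\]
The choice $w=t$ gives $p=k$, and $w=t-x^1$ gives $p=k-1$.

A round sphere $h$ gives $\dim\C=d(k)$. An ellipsoid has $\dim\Hom(h)=0$ if its axes are distinct, and $\dim\Hom(h)=1$ if exactly two of them are equal. This is because a homothetic field on a closed manifold is Killing, and isometries of ovaloids extend to Euclidean motions. The surface $h=y(dy^2+dz^2)$, $y>0$, has non-constant curvature $1/(2y^3)$, and its homothetic algebra is spanned by $\partial_z$ and $y\partial_y+z\partial_z$.

\smallskip
\noindent\textbf{(B)} For $2\leq p\leq n-2$, take $w=x^1$ and
\[
g_0=|dx|^2+2\,du\,dv+|dy|^2+|y|^2du^2,\qquad x\in\R^{p-1},\quad y\in\R^{n-p-1}.
\]
The nullity space is spanned by the parallel fields $\nabla u$ and $\nabla x^a$. By \eqref{pex}, $g$ has $p$ independent proper CVFs. The homothetic algebra of $g_0$ contains the rotations in $x$, the rotations in $y$, and the $2n-1$ fields
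\[
\partial_u,\quad\partial_v,\quad\partial_{x^a},\quad u\partial_{x^a}-x^a\partial_v,\quad e^{\pm u}(\partial_{y^A}\mp y^A\partial_v),\quad 2v\partial_v+x^a\partial_{x^a}+y^A\partial_{y^A}.
\]
The total number is $2n-1+\binom{p-1}2+\binom{n-p-1}2=d(p)+1$.

\smallskip
\noindent\textbf{(C)} Let $g=(\cos u)^{-2}(2\,du\,dv+|dy|^2)$ with $|u|<\pi/2$ and $y\in\R^{n-2}$. By \eqref{E}, $E=-(n-2)\,du^2$. This tensor is preserved by the rotations in $y$ and by the CKVFs
\[
\partial_u,\quad\partial_v,\quad\partial_{y^A},\quad u\partial_{y^A}-y^A\partial_v,\quad 2v\partial_v+y^A\partial_{y^A}.
\]
The field $\partial_u$ has factor $\tan u$, and the others are homothetic. There are $d(1)+1$ fields in all, which is the largest of the upper bounds found above. So they span $\C$, and $p=1$.

\medskip
Example (A), with $w=t$ and an ellipsoid with distinct axes, attains the lower bound. Example (A), with $w=t-x^1$ and a sphere, attains $d(p+1)$. Examples (B) and (C) attain $d(p)+1$. This proves the next theorem.

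\begin{theorem}\label{thm-dim}
Let $M$ be a connected Lorentzian manifold of dimension $n\geq3$ and non-constant curvature that admits a proper CVF. Then $1\leq p\leq n-2$ and
\[
\frac{p(p+1)}2\ \leq\ \dim\C\ \leq\
\begin{cases}
\dfrac{n(n+1)}2-(p+1)(n-p-1), & \text{if } n/2<p\leq n-3,\\[2ex]
\dfrac{n(n+1)}2-p(n-p)+1, & \text{otherwise.}
\end{cases}
\]
Both bounds are attained for every $n\geq3$ and every $p$ with $1\leq p\leq n-2$. In particular, the largest possible dimension is $n(n-1)/2+2$.
\end{theorem}

For $n=4$ the examples fill the whole range. Example (A) with $k=1$ gives $p=1$ and dimensions $1,2,7$. With $k=2$ it gives dimensions $3,4,5,6$, both for $p=1$ and for $p=2$. Example (B) gives dimension $7$ with $p=2$, and Example (C) gives dimension $8$ with $p=1$.

\begin{theorem}\label{thm-four}
For connected four dimensional spacetimes of non-constant curvature with a proper CVF, exactly thirteen pairs $(p,\dim\C)$ occur:
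\[
p=1,\quad \dim\C\in\{1,2,\dots,8\};\qquad\qquad p=2,\quad \dim\C\in\{3,4,\dots,7\}.
\]
\end{theorem}

\section{Kantowski-Sachs and Bianchi Type-III Spacetimes}

Let $(\Sigma,h)$ be the unit sphere ($\kappa=1$, Kantowski-Sachs) or the hyperbolic plane ($\kappa=-1$, Bianchi type-III). On $I\times\R\times\Sigma$, where $I$ is an interval, consider
\begin{equation}\label{ks}
g=-dt^2+A(t)^2dr^2+B(t)^2h,\qquad A,B>0 .
\end{equation}
The CKVFs of these metrics are studied in \cite{at,kma}, and we rederive the facts we need. Put $w=1/B$, $a=A/B$ and $d\tau=dt/A$. Then $g=w^{-2}(\gamma+h)$ with $\gamma=a^2(-d\tau^2+dr^2)$. In this section $\nabla$ and $\ip{\cdot}{\cdot}$ refer to $\gamma+h$, and a prime means $d/dt$. Let $K$ be the Gaussian curvature of $\gamma$. By \eqref{E},
\begin{equation}\label{Eks}
E=\big((K-\kappa)\gamma+2T\big)^\circ,\qquad T=w^{-1}\nabla^2w .
\end{equation}
The Weyl tensor vanishes exactly where $K+\kappa=0$. So $g$ has constant curvature if and only if $K=-\kappa$ and $T=\kappa\gamma$, and then $\dim\C=15$.

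Let $\mathcal K$ be the three dimensional Killing algebra of $h$. A CKVF that commutes with $\mathcal K$ is a field on the $(t,r)$-surface, and it is then a Killing field of $\gamma$. By \eqref{Eks}, the CVFs among these form the algebra
\[
\C_0=\{Y:\ \Lie_Y\gamma=0,\ \Lie_YT=0\},
\]
which contains $\partial_r$.

\medskip
\noindent\textbf{Fields outside $\C_0\oplus\mathcal K$.}
Suppose that $K+\kappa\neq0$ on some subinterval of $I$. There the Weyl tensor has Petrov type D, and its principal null directions span the $(t,r)$-plane. So a CKVF preserves both factors and splits as $Y+Y'$. The two summands have the same conformal factor, which must be constant, and it is zero because $\kappa\neq0$. Thus $Y'\in\mathcal K$. The field $X-Y'$ commutes with $\mathcal K$ on an open set, and hence everywhere. Therefore $\C=\C_0\oplus\mathcal K$.

Suppose now that $K\equiv-\kappa$ and that $g$ does not have constant curvature. The spaces
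\[
P=\{\psi(t,r):\nabla^2\psi=\kappa\psi\gamma\},\qquad P'=\{\chi\in C^\infty(\Sigma):\nabla^2\chi=-\kappa\chi h\}
\]
are three dimensional. The field $\psi\nabla\chi-\chi\nabla\psi$ is conformal for $\gamma+h$ with factor $-\kappa\psi\chi$. These fields span a copy of $P\otimes P'$, and together with the Killing fields of $\gamma$ and $h$ they give all fifteen CKVFs. The algebra $\C$ contains $\mathcal K$, and $P'$ is an absolutely irreducible $\mathcal K$-module. Hence
\[
\C=\C_0\oplus\mathcal K\oplus(L\otimes P')
\]
for a $\partial_r$-invariant subspace $L\subset P$.

With respect to $g$, the factor of $\psi\nabla\chi-\chi\nabla\psi$ is $\chi\,(\ip{\nabla\psi}{\nabla w}/w-\kappa\psi)$. If the bracket were not identically zero for some $\psi\in L$, we would have $k\geq3$, contrary to Lemma \ref{lem-V}(d). So for every $\psi\in L$, the function $f=w$ solves
\begin{equation}\label{orth}
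\ip{\nabla\psi}{\nabla f}-\kappa\psi f=0 .
\end{equation}
The left side is a non-degenerate form on $1$-jets. Its restriction to $P$ is constant, and taking the $1$-jet at any point is an isomorphism on $P$. Note that $w\notin P$, because $w\in P$ would give $T=\kappa\gamma$.

It follows that $L\neq P$. If $\dim L=2$, the $1$-jet of $w$ is everywhere proportional to that of a generator of $L^\perp\subset P$. This gives $w\in P$, which is excluded. So if $L\neq0$, it is spanned by one function $\psi=e^{\lambda r}\psi_0(t)$, and $\psi_0$ and $\psi_0'$ have no common zero. Every solution $f(t)$ of \eqref{orth} then has zero Wronskian with $w$, and so it is a constant multiple of $w$.

The skew operator $\partial_r$ on $P$ annihilates some $\psi_*\neq0$. If $\lambda\neq0$, then $\psi_*$ is orthogonal to $\psi$, and again $w\in P$. So $\lambda=0$. The $rr$-component of $\nabla^2\psi=\kappa\psi\gamma$ now says that $f=a$ solves \eqref{orth}. Hence $A=a/w$ is constant.

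For constant $A$ we have $K=B'^2-BB''$. Here and below we use the following fact: if $B'^2-BB''$ is a constant $m$, then $b=(B'^2-m)/B^2$ has zero derivative and $B''=bB$. Thus $L\neq0$ requires
\begin{equation}\label{seven}
A=\mathrm{const},\qquad B''=bB,\qquad B'^2-bB^2=-\kappa .
\end{equation}
Such a metric is the product of a line and a three dimensional space of constant curvature $b$. It is flat for $b=0$. For $b\neq0$ it has seven Killing fields. Its curvature has nullity one, so $k=1$ and $s=0$, and \eqref{bound} gives $\dim\C=7$. For all other metrics \eqref{ks} of non-constant curvature, $\dim\C=3+\dim\C_0$. It remains to find when $\dim\C_0\geq2$.

\medskip
\noindent\textbf{The algebra $\C_0$ when $T$ is not proportional to $\gamma$.}
On some strip, $T$ has distinct eigenvalues with eigenvectors $\partial_\tau$ and $\partial_r$. There a field $Y\in\C_0$ has the form $\xi(\tau)\partial_\tau+\zeta(r)\partial_r$, and the conformal equations make $\xi_\tau=\zeta_r$ a constant $c$. The identity $[\partial_r,Y]=c\,\partial_r$ between Killing fields extends to the whole surface. The conformal equations then give
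\[
Y=(c\tau+c_0)\partial_\tau+(cr+c_1)\partial_r
\]
everywhere. If $Y\notin\R\,\partial_r$, we may assume that $Y=\partial_\tau$ or $Y=\tau\partial_\tau+r\partial_r$.

If $Y=\partial_\tau$, then $a$ is constant and $T=a^2(B'^2-BB'')\,d\tau^2$. So $Y\in\C_0$ exactly when $B'^2-BB''$ is constant, and this constant is non-zero. Up to a translation and a reflection of $t$, the function $B$ is then a multiple of $\cosh\delta t$, $\sinh\delta t$, $\cos\delta t$ or $t$. The extra CVF is $B\,\partial_t$, with factor $B'$.

If $Y=\tau\partial_\tau+r\partial_r$, the Killing equation gives $a\propto1/|\tau|$. The eigenvalue $T^r{}_r$ is then a constant multiple of $\tau w_\tau/w$, and it must be constant. So $w\propto|\tau|^m$. The values $m=0$ and $m=-1$ are those that make $T$ proportional to $\gamma$. The others give $B\propto t$ and $A\propto t^\nu$ with $\nu=1+1/m\neq0,1$. Here $Y$ is a multiple of the homothetic field $t\partial_t+(1-\nu)r\partial_r$.

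The function $a$ is constant in the first alternative and non-constant in the second. So they exclude each other, and $\dim\C_0=2$ in both.

\medskip
\noindent\textbf{The algebra $\C_0$ when $T=\lambda(t)\gamma$.}
This condition says that $w_\tau/a^2=-B'/A$ is constant. Two independent Killing fields of a surface are pointwise independent on a dense set. So $\dim\C_0\geq2$ forces $K$ and $\lambda$ to be constant, and when they are, $\dim\C_0=3$.

If $B$ is constant, then $T=0$, and $K$ is constant exactly when $A''=bA$ for a constant $b$. All six CVFs are then Killing fields.

Otherwise $A$ is a multiple of $B'$, and
\[
\lambda=T^r{}_r=BB'a'/a=BB''-B'^2 .
\]
So $\lambda$ is constant exactly when $B''=bB$. In that case \eqref{ricci}, applied to $w$ on the surface, gives $K=-\lambda=B'^2-bB^2$. Hence $g$ has constant curvature if $B'^2-bB^2=-\kappa$, and $\dim\C=6$ if not.

It remains to find $p$ in this last situation. A field $Y\in\C_0$ is Killing for $g$ only if $Yw=0$, that is, if $Y\in\R\,\partial_r$. If $b=0$, then $A$ is constant, $B\propto t$, and $t\partial_t+r\partial_r$ is homothetic, so $p=1$. If $b\neq0$, the surface $-dt^2+A^2dr^2$ has constant curvature $b$, so all its homothetic fields are Killing and $p=2$.

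\medskip
These results are collected in the following theorem.

\begin{theorem}\label{thm-ks}
The concircular algebra of a Kantowski-Sachs or Bianchi type-III spacetime \eqref{ks} has dimension $4$, $5$, $6$, $7$ or $15$, and each value occurs for both signs of $\kappa$. Up to a translation and a reflection of $t$, the cases are as follows, where $b$ is a constant and $c,B_0,\delta,\nu$ are non-zero constants.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Metric functions & $\dim\C$ & $p$\\
\hline
$A=cB'$,\ \ $B''=bB$,\ \ $B'^2-bB^2=-\kappa$ & $15$ & $5$ $(b\neq0)$,\ \ $4$ $(b=0)$\\
$A=c$,\ \ $B''=bB$,\ \ $B'^2-bB^2=-\kappa$,\ \ $b\neq0$ & $7$ & $0$\\
$A=cB'$,\ \ $B''=bB$,\ \ $B'^2-bB^2\neq-\kappa$ & $6$ & $2$ $(b\neq0)$,\ \ $1$ $(b=0)$\\
$B=c$,\ \ $A''=bA$ & $6$ & $0$\\
$A=cB$,\ \ $B/B_0=\cosh\delta t$, $\sinh\delta t$ or $\cos\delta t$ & $5$ & $1$\\
$A=ct^\nu$,\ \ $B=B_0t$ & $5$ & $0$\\
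all other $A$, $B$ & $4$ & $0$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{remark}
The difference from \cite{kma} is easy to check directly. The metric $-dt^2+\cosh^2t\,(dr^2+h)$ has the CKVF $\cosh t\,\partial_t$. Its factor $\sinh t$ has $g$-Hessian $-\sinh t\;g$, so it is a proper CVF, and it is not listed in \cite{kma}. The exponential metrics of Theorem 4.3 of \cite{kma} are the members of the third row with $B'^2=bB^2$. The metric of Theorem 4.1 of \cite{kma} has $\dim\C=15$ only for $\kappa=1$. For $\kappa=-1$ it belongs to the third row, and $\dim\C=6$.
\end{remark}

\section{Summary of the Work}

In \textbf{Section 2}, the concircular algebra was made to act on the space $V$ of functions whose Hessian is a multiple of the metric. When $\dim V\geq3$ this action preserves a quadratic form, which controls the number of proper CVFs.

In \textbf{Section 3}, this action was used to classify the metrics with a proper CVF in every dimension $n\geq3$ and every signature. Besides the spaces of constant curvature there are four families. The normal forms hold near the points of a dense open set, and the remaining points are not described.

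In \textbf{Section 4}, global bounds for $\dim\C$ were proved in every signature. In Lorentzian signature they were shown to be sharp for all $n$ and $p$. For four dimensional spacetimes of non-constant curvature with a proper CVF, exactly thirteen pairs $(p,\dim\C)$ occur.

In \textbf{Section 5}, the Kantowski-Sachs and Bianchi type-III spacetimes were classified without any genericity assumption. Their concircular algebras have dimension four, five, six, seven or fifteen.

\end{document}
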